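\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\bdy}{\partial}
\newcommand{\cE}{\mathcal E}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\abs}[1]{\left|#1\right|}
\renewcommand{\d}{{\rm d}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{OldTheorem}{Theorem}
\renewcommand{\theOldTheorem}{\Alph{OldTheorem}}
\numberwithin{equation}{section}

\begin{document}

\title{Extremals for an extension operator on bounded domains: a proof without blow-up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gluck and Zhu proved that the extension operator with Riesz kernel on a smooth bounded domain has a continuous extremal function if its norm is larger than the corresponding norm for the unit ball. We give a short, self-contained proof of this criterion for $C^1$ domains. We truncate the kernel and bound the maximizers of the truncated problems uniformly, directly from their Euler--Lagrange equations. No blow-up analysis, compact embedding or regularity theory is needed. We also verify the criterion for every ball with a hole, with no restriction on the size of the hole.
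\end{abstract}

\maketitle

\section{Introduction}

The Hardy--Littlewood--Sobolev (HLS) inequality describes the mapping properties of Riesz potentials between Lebesgue spaces on $\R^n$. Its extremal functions were studied by Lieb \cite{Lieb} and Lions \cite{Lions}. Dou and Zhu \cite{DZ} introduced a version in which the density lives on the boundary of a domain and the potential is measured in the interior. To describe it, let $n\geq 3$, let $\Omega\subset\R^n$ be a bounded $C^1$ domain, and set
\[
	p=\frac{2(n-1)}{n},\qquad t=\frac{2n}{n+2},\qquad
	p'=\frac{2(n-1)}{n-2},\qquad t'=\frac{2n}{n-2}.
\]
The extension operator and its adjoint, the restriction operator, are
\[
	E_2f(x)=\int_{\bdy\Omega}\frac{f(y)}{\abs{x-y}^{n-2}}\,\d S_y\quad(x\in\Omega),
	\qquad
	R_2g(y)=\int_{\Omega}\frac{g(x)}{\abs{x-y}^{n-2}}\,\d x\quad(y\in\bdy\Omega).
\]
The \emph{extension constant} of $\Omega$ is
\[
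	\cE_2(\Omega)=\sup\left\{\norm{E_2f}_{L^{t'}(\Omega)}:\ \norm{f}_{L^p(\bdy\Omega)}=1\right\}\in(0,\infty].
\]
By duality, it is also the norm of $R_2:L^t(\Omega)\to L^{p'}(\bdy\Omega)$ and the best constant $A$ in
\begin{equation}\label{eq:HLS}
	\int_\Omega\int_{\bdy\Omega}\frac{f(y)g(x)}{\abs{x-y}^{n-2}}\,\d S_y\,\d x
	\leq A\norm{f}_{L^p(\bdy\Omega)}\norm{g}_{L^t(\Omega)},\qquad f,g\geq0.
\end{equation}
Dou and Zhu found this constant for the half space, and hence for the unit ball $B_1$, which is conformally equivalent to it. We write $\omega_n=\abs{B_1}$.

\begin{OldTheorem}[\cite{DZ}]\label{thm:DZ}
For $n\geq3$ one has $\cE_2(B_1)=(n\omega_n)^{1/p'}\omega_n^{1/t'}$.
\end{OldTheorem}

Gluck and Zhu \cite{GZ} took up the problem on smooth bounded domains. They showed that $\cE_2(B_1)\leq\cE_2(\Omega)<\infty$, and they proved the following existence criterion \cite[Theorem 1.2]{GZ}, which parallels the one in the Yamabe problem \cite{LP}. Our purpose is to give a simpler proof of it.

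\begin{thm}\label{thm:main}
Let $n\geq3$ and let $\Omega\subset\R^n$ be a bounded $C^1$ domain with
\begin{equation}\label{eq:criterion}
	\cE_2(\Omega)>\cE_2(B_1).
\end{equation}
Then there is a nonnegative $f\in C^0(\bdy\Omega)$ with $\norm{f}_{L^p(\bdy\Omega)}=1$ and $\norm{E_2f}_{L^{t'}(\Omega)}=\cE_2(\Omega)$.
\end{thm}

The proof in \cite{GZ} lowers the exponent $t'$. It requires the compactness of the subcritical operator, a regularity theorem for the subcritical maximizers, and a blow-up analysis leading to an integral system on the half space. Analogous criteria have been proved by working with a maximizing sequence. Hang, Wang and Yan \cite{HWY} used concentration-compactness for the Poisson kernel. For Riesz kernels on closed manifolds, Han and Zhu \cite{HZ} combined an $\epsilon$-sharp inequality with a Brezis--Lieb splitting, and Zhang and Han \cite{ZH} used concentration-compactness. That route also relies on subcritical compactness, and it produces a maximizer in a Lebesgue space, whose continuity must then be proved separately.

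We keep the exponents and replace the kernel by $\min\{j,\abs{x-y}^{2-n}\}$. Since this kernel is continuous, the truncated problems have continuous maximizers. Since it lies below the Riesz kernel, these maximizers are subsolutions of the original Euler--Lagrange system. One a priori bound for subsolutions (Proposition \ref{prop:bound}) then gives existence and continuity together. The proof of Theorem \ref{thm:main} uses neither Theorem \ref{thm:DZ} nor any result of \cite{GZ}. It does not even assume that $\cE_2(\Omega)$ is finite, so together with Theorem \ref{thm:DZ} it shows that \eqref{eq:HLS} holds with a finite constant on every bounded $C^1$ domain.

The individual tools are familiar. Lemma \ref{lem:local} is the usual flattening argument, as in \cite[Lemma 2.2]{GZ}. Lemma \ref{lem:sup} is Hedberg's splitting \cite{Hedberg}, which was recently used in \cite{Lu} to bound maximizing iterations for the HLS inequality on $\R^n$. The use of a concentration function, and the principle that a strict inequality such as \eqref{eq:criterion} prevents concentration, come from Lions \cite{Lions}. The second step of Proposition \ref{prop:bound} is a form of the standard $\epsilon$-regularity principle, and we finish with the Arzel\`a--Ascoli theorem, as \cite{GZ} does. The simplification comes from applying these tools to the truncated maximizers.

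Gluck and Zhu also verified \eqref{eq:criterion} for annuli with a sufficiently small hole, by testing with constants \cite[Theorem 1.3]{GZ}. A variant of their test, combined with M\"obius invariance, removes the smallness assumption.

\begin{thm}\label{thm:holes}
Let $n\geq 3$ and let $\Omega=B_1\setminus\overline D$ be a domain, where $D$ is a nonempty open set with $C^1$ boundary and $\overline D\subset B_1$. Then $\cE_2(\Omega)>\cE_2(B_1)$. In particular, the extension constant of the annulus $B_1\setminus\overline{B_r}$ is attained for every $0<r<1$.
\end{thm}

Section \ref{sec:ineq} contains two elementary inequalities for $E_2$ and $R_2$. In Section \ref{sec:criterion} we prove the a priori bound and Theorem \ref{thm:main}, and then Theorem \ref{thm:holes}. We do not revisit the separate result of \cite{GZ} on the Poisson kernel.

Throughout, $\norm{\cdot}_s$ is the $L^s$ norm over $\Omega$ or $\bdy\Omega$, whichever is the domain of the function. When a point $z\in\bdy\Omega$ has been fixed, $\chi_r$ is the characteristic function of $B_r(z)$. Note that $1<p,t<2$.

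\section{Two inequalities for the extension and restriction operators}\label{sec:ineq}

\subsection{Local comparison with the ball}

\begin{lem}\label{lem:local}
Let $z\in\bdy\Omega$ and $a>\cE_2(B_1)$. For all sufficiently small $\delta>0$ and all nonnegative $f\in L^p(\bdy\Omega)$ and $g\in L^t(\Omega)$,
\[
	\norm{\chi_\delta E_2(\chi_\delta f)}_{t'}\leq a\norm{\chi_\delta f}_p,
	\qquad
	\norm{\chi_\delta R_2(\chi_\delta g)}_{p'}\leq a\norm{\chi_\delta g}_t.
\]
\end{lem}

\begin{proof}
By duality, it suffices to prove \eqref{eq:HLS} with $A=a$ for $f$ and $g$ vanishing outside $B_\delta(z)$. After a rigid motion, $z=0$ and $\Omega$ is given near $0$ by $x_n>h(x')$, where $h$ is $C^1$, $h(0)=0$ and $\nabla h(0)=0$. The unit ball $B=B_1(e_n)$ has the same description near $0$, with $h_0(x')=1-\sqrt{1-\abs{x'}^2}$ in place of $h$. For small $\delta$, the volume preserving map
\[
	\Phi(x)=x+\big(h_0(x')-h(x')\big)e_n
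\]
sends $\Omega\cap B_\delta$ into $B$ and $\bdy\Omega\cap B_\delta$ into $\bdy B$. Since $\Phi$ is $C^1$ and $D\Phi(0)=I$, it changes distances and surface measure in $B_\delta$ by factors $1+o(1)$, uniformly as $\delta\to0$. Apply \eqref{eq:HLS} on $B$ to $f\circ\Phi^{-1}$ and $g\circ\Phi^{-1}$, extended by zero, and change variables. This gives \eqref{eq:HLS} for $f$ and $g$ with $A=(1+o(1))\cE_2(B_1)$, where $o(1)$ does not depend on $f$ or $g$.
\end{proof}

\subsection{A pointwise bound}

\begin{lem}\label{lem:sup}
There is $C=C(n,\Omega)$ such that for all bounded measurable $f$ on $\bdy\Omega$ and $g$ on $\Omega$,
\[
	\sup_{\Omega}\abs{E_2f}\leq C\norm{f}_p^{2-p}\norm{f}_\infty^{p-1},
	\qquad
	\sup_{\bdy\Omega}\abs{R_2g}\leq C\norm{g}_t^{2-t}\norm{g}_\infty^{t-1}.
\]
\end{lem}

\begin{proof}
Let $(\mu,d,s,u)$ be either $(\d S|_{\bdy\Omega},n-1,p,f)$ or $(\d x|_\Omega,n,t,g)$. In both cases $d>n-2$, $(n-2)s'=2d$, and $\mu(B_\rho(x))\leq C\rho^d$ for all $x\in\R^n$ and $\rho>0$. Summing over dyadic annuli gives
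\[
	\int_{\abs{x-y}<\rho}\frac{\d\mu(y)}{\abs{x-y}^{n-2}}\leq C\rho^{d-2d/s'},
	\qquad
	\int_{\abs{x-y}\geq\rho}\frac{\d\mu(y)}{\abs{x-y}^{2d}}\leq C\rho^{-d}.
\]
Hence, by H\"older's inequality,
\[
	\int\frac{\abs{u(y)}}{\abs{x-y}^{n-2}}\,\d\mu(y)
	\leq C\rho^{-d/s'}\left(\rho^{d/s}\norm{u}_\infty+\norm{u}_s\right).
\]
For $u\neq0$, choose $\rho^{d/s}=\norm{u}_s/\norm{u}_\infty$ and use $s/s'=s-1$.
\end{proof}

\section{The existence criterion and domains that satisfy it}\label{sec:criterion}

\subsection{A uniform bound for subsolutions}

\begin{prop}\label{prop:bound}
Let $\lambda>\cE_2(B_1)$, and let $\mathcal S$ be the set of pairs of nonnegative functions $f\in C^0(\bdy\Omega)$, $g\in C^0(\overline\Omega)$ such that $\norm{f}_p\leq1$, $\norm{g}_t\leq1$ and
\begin{equation}\label{eq:sub}
	\lambda g^{t-1}\leq E_2f\quad\text{in }\Omega,
	\qquad
	\lambda f^{p-1}\leq R_2g\quad\text{on }\bdy\Omega.
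\end{equation}
Then $\mathcal S$ is bounded in $C^0(\bdy\Omega)\times C^0(\overline\Omega)$.
\end{prop}

\begin{proof}
Constants $C$ depend only on $n$, $\Omega$ and $\lambda$. Fix $z\in\bdy\Omega$ and define
\[
	Q(r)=\sup_{(f,g)\in\mathcal S}\left(\norm{\chi_rf}_p+\norm{\chi_rg}_t\right).
\]
This function is nondecreasing and at most $2$. Let $(f,g)\in\mathcal S$ and $\delta>0$. We have $\norm f_1+\norm g_1\leq C$, and the kernel is at most $(\delta/2)^{2-n}$ when one variable is in $B_{\delta/2}(z)$ and the other is outside $B_\delta(z)$. So \eqref{eq:sub} gives, at points of $B_{\delta/2}(z)$,
\begin{equation}\label{eq:split}
	\lambda g^{t-1}\leq E_2(\chi_\delta f)+C\delta^{2-n},
	\qquad
	\lambda f^{p-1}\leq R_2(\chi_\delta g)+C\delta^{2-n}.
\end{equation}

\smallskip\noindent
{\bf Step 1:} $Q(r)\to0$ as $r\to0$.

Fix $a$ with $\cE_2(B_1)<a<\lambda$. Let $\delta$ be small enough for Lemma \ref{lem:local}, and let $r\leq\delta/2$. Take the norms of the two inequalities \eqref{eq:split} in $L^{t'}(\Omega\cap B_r(z))$ and $L^{p'}(\bdy\Omega\cap B_r(z))$, respectively. Since $n/t'=(n-1)/p'=(n-2)/2$, we get
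\begin{align*}
	\lambda\norm{\chi_rg}_t^{t-1}&\leq a\norm{\chi_\delta f}_p+C\delta^{2-n}r^{(n-2)/2},\\
	\lambda\norm{\chi_rf}_p^{p-1}&\leq a\norm{\chi_\delta g}_t+C\delta^{2-n}r^{(n-2)/2}.
\end{align*}
The norms on the left are at most $1$ and their exponents lie in $(0,1)$, so the inequalities remain true when these exponents are dropped. Adding them and taking the supremum over $\mathcal S$ yields
\[
	\lambda Q(r)\leq aQ(\delta)+C\delta^{2-n}r^{(n-2)/2}.
\]
Let $r\to0$ and then $\delta\to0$. The result is $\lambda Q(0^+)\leq aQ(0^+)$, and so $Q(0^+)=0$.

\smallskip\noindent
{\bf Step 2:} The uniform bound.

By \eqref{eq:sub} and Lemma \ref{lem:sup},
\begin{equation}\label{eq:gbound}
	\norm{g}_\infty^{t-1}\leq C\norm{f}_\infty^{p-1}.
\end{equation}
Apply Lemma \ref{lem:sup} to $\chi_\delta g$ in \eqref{eq:split}, and then use \eqref{eq:gbound}. This gives
\[
	f^{p-1}\leq CQ(\delta)^{2-t}\norm{f}_\infty^{p-1}+C\delta^{2-n}
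	\qquad\text{on }\bdy\Omega\cap B_{\delta/2}(z).
\]
By Step 1 we can choose $\delta=\delta(z)$, independent of $(f,g)$, so that $CQ(\delta)^{2-t}\leq\frac12$. Finitely many of the balls $B_{\delta(z)/2}(z)$ cover $\bdy\Omega$. If $\delta_*$ is the smallest of the corresponding numbers $\delta(z)$, then
\[
	\norm{f}_\infty^{p-1}\leq\tfrac12\norm{f}_\infty^{p-1}+C\delta_*^{2-n}.
\]
As $\norm f_\infty$ is finite, this bounds $f$ uniformly, and \eqref{eq:gbound} bounds $g$.
\end{proof}

\subsection{Existence of extremal functions}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $j=1,2,\dots$ let $T_j:L^p(\bdy\Omega)\to L^{t'}(\Omega)$ be the integral operator with the bounded continuous kernel
\[
	k_j(x,y)=\min\{j,\abs{x-y}^{2-n}\},
\]
and let $\lambda_j>0$ be its norm. By monotone convergence, $\lambda_j$ increases to $\cE_2(\Omega)$.

The operator $T_j$ maps weakly convergent sequences to sequences that converge pointwise and boundedly, hence in $L^{t'}(\Omega)$. So its norm is attained at some $f_j\geq0$ with $\norm{f_j}_p=1$. Put $g_j=(T_jf_j/\lambda_j)^{t'-1}\in C^0(\overline\Omega)$. Then $\norm{g_j}_t=1$ and
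\[
	\lambda_j=\int_\Omega g_j\,T_jf_j\,\d x=\int_{\bdy\Omega}f_j\,T_j^*g_j\,\d S\leq\norm{T_j^*g_j}_{p'}\leq\lambda_j.
\]
The definition of $g_j$ and the case of equality in H\"older's inequality give
\begin{equation}\label{eq:EL}
	\lambda_jg_j^{t-1}=T_jf_j,\qquad\lambda_jf_j^{p-1}=T_j^*g_j.
\end{equation}
Since $T_j^*g_j$ is continuous, we may take $f_j$ continuous, and then \eqref{eq:EL} holds everywhere.

Fix $\lambda$ with $\cE_2(B_1)<\lambda<\cE_2(\Omega)$, and consider only those $j$ for which $\lambda_j\geq\lambda$. As $k_j(x,y)\leq\abs{x-y}^{2-n}$, the pairs $(f_j,g_j)$ satisfy \eqref{eq:sub}. By Proposition \ref{prop:bound}, they are bounded by a constant $M$ independent of $j$. The function $\min\{j,\cdot\}$ is $1$-Lipschitz, so for $y,w\in\bdy\Omega$ we obtain from \eqref{eq:EL} that
\[
	\lambda\abs{f_j(y)^{p-1}-f_j(w)^{p-1}}\leq M\int_\Omega\abs{\abs{x-y}^{2-n}-\abs{x-w}^{2-n}}\d x.
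\]
The right side tends to $0$ with $\abs{y-w}$, by the continuity of translations in $L^1_{\rm loc}(\R^n)$. By the Arzel\`a--Ascoli theorem, a subsequence of $(f_j)$ converges uniformly to a nonnegative $f\in C^0(\bdy\Omega)$ with $\norm{f}_p=1$. Along this subsequence $E_2f_j\to E_2f$ uniformly, by Lemma \ref{lem:sup}. Therefore
\[
	\cE_2(\Omega)=\lim_j\norm{T_jf_j}_{t'}\leq\lim_j\norm{E_2f_j}_{t'}=\norm{E_2f}_{t'}\leq\cE_2(\Omega).
\]
Thus $f$ is extremal. Since $E_2f$ is bounded, $\cE_2(\Omega)$ is also finite.
\end{proof}

\subsection{Balls with holes}

\begin{proof}[Proof of Theorem \ref{thm:holes}]
We first treat holes of small volume, using the test function $g\equiv1$. The function $x\mapsto\int_{\bdy B_1}\abs{x-y}^{2-n}\,\d S_y$ is radial and harmonic in $B_1$, so it equals its value $n\omega_n$ at the origin. By Fubini's theorem, $R_21$ has mean value $\abs\Omega$ on $\bdy B_1$. On $\bdy D$ we have $R_21\geq2^{2-n}\abs\Omega$. Jensen's inequality on $\bdy B_1$ now gives
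\[
	\cE_2(\Omega)^{p'}\geq\abs{\Omega}^{-p'/t}\int_{\bdy\Omega}(R_21)^{p'}\,\d S
	\geq\abs\Omega^{\frac{n-1}n}\left(n\omega_n+4^{1-n}\abs{\bdy D}\right).
\]
Write $\abs D=v\omega_n$. The isoperimetric inequality states that $\abs{\bdy D}\geq n\omega_nv^{(n-1)/n}$. With Theorem \ref{thm:DZ} we obtain
\[
	\left(\frac{\cE_2(\Omega)}{\cE_2(B_1)}\right)^{p'}\geq(1-v)^{\frac{n-1}n}\left(1+4^{1-n}v^{\frac{n-1}n}\right).
\]
The right side exceeds $1$ whenever $v>0$ is smaller than a constant depending only on $n$.

Now let $D$ be arbitrary. For $b\in B_1$, let $\phi$ be a M\"obius transformation of $B_1$ onto itself with $\phi(b)=0$. Its conformal factor $\kappa$ satisfies (see \cite{Ahlfors})
\[
	\kappa(x)=\frac{1-\abs b^2}{1-2b\cdot x+\abs b^2\abs x^2},
	\qquad
	\abs{\phi(x)-\phi(y)}^2=\kappa(x)\kappa(y)\abs{x-y}^2.
\]
Hence the substitution $(f,g)\mapsto(\kappa^{n/2}f\circ\phi,\ \kappa^{(n+2)/2}g\circ\phi)$ preserves both sides of \eqref{eq:HLS}, and $\cE_2(\Omega)=\cE_2(B_1\setminus\overline{\phi(D)})$. As $\abs b\to1$ we have $\kappa\to0$ uniformly on $\overline D$, so $\abs{\phi(D)}\to0$. For $\abs b$ close to $1$, the first part of the proof therefore applies to $\phi(D)$ and gives $\cE_2(\Omega)>\cE_2(B_1)$. The assertion about annuli follows from Theorem \ref{thm:main}.
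\end{proof}

\end{document}
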